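\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Qb{{\overline{\mathbb Q}}}
\def\Gm{{\mathbb G}_m}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\hh{{\hat h}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prep}{Prep}
\DeclareMathOperator{\id}{id}

\title[Manin--Mumford and Bogomolov for semigroups]{Dynamical Manin--Mumford and Bogomolov for Semigroups of Split Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical Manin--Mumford, dynamical Bogomolov, semigroups of maps, canonical heights, equidistribution}
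\subjclass[2020]{37P55, 37P30, 11G50, 37F10}

\begin{document}

\begin{abstract}
Let $S$ be a finite set of polarized split endomorphisms of $(\P^1)^N$ over $\Qb$. Call a point $S$-preperiodic if its orbit along some infinite word in $S$ is finite. We prove that a subvariety $V$ has a Zariski dense set of $S$-preperiodic points, or of arbitrarily small points for varying words, if and only if there are two fixed words $u$ and $w$ such that the preperiodic points of $w$ are dense in $u(V)$. In the absence of Latt\`es maps, $u(V)$ can be taken invariant under $w$. This extends the theorem of Ghioca, Nguyen and Ye from one map to finitely generated semigroups. We also prove a Bogomolov theorem for each individual sequence of maps, and a criterion for two semigroups on $\P^1$ to share infinitely many preperiodic points.
\end{abstract}
\maketitle

\section{Introduction}
Let $\phi$ be a polarized endomorphism of a projective variety over $\Qb$. The dynamical Manin--Mumford problem asks which subvarieties contain a Zariski dense set of preperiodic points of $\phi$. The dynamical Bogomolov problem asks the same for points of arbitrarily small canonical height. Zhang \cite{Zh06} conjectured that these are the preperiodic subvarieties. Ghioca, Tucker and Zhang \cite{GTZ} showed that the conjecture has to be amended in the presence of complex multiplication.

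The problems are well understood for \emph{split maps}, that is, maps $\phi=(f^{(1)},\dots,f^{(N)})$ acting coordinatewise on $(\P^1)^N$ with every $\deg f^{(i)}\geq2$. We call a split map \emph{polarized} if these degrees are all equal, and write $\deg\phi$ for the common value. A rational map is \emph{exceptional} if it is conjugate to $x^{\pm d}$, to a Chebyshev polynomial up to sign, or to a Latt\`es map. The following theorem is due to Ghioca, Nguyen and Ye, with a step of the proof completed by Mavraki, Schmidt and Wilms.

\begin{thm}[\cite{GNY19,GNY18,MSW}]\label{thm:GNY}
Let $\phi$ be a polarized split map over $\Qb$ with no exceptional coordinate, and let $V\subseteq(\P^1)^N$ be an irreducible subvariety. If the points with $\hh_\phi<\varepsilon$ are Zariski dense in $V$ for every $\varepsilon>0$, then $V$ is preperiodic under $\phi$.
\end{thm}

Exceptional coordinates are also treated in \cite{GNY18}. Ji and Yap \cite{JY} have recently made the result uniform, with bounds depending only on $N$, $\deg V$ and $\deg\phi$.

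We solve both problems when $\phi$ is replaced by a finite set $S$ of polarized split maps. Let $\langle S\rangle$ be the monoid that $S$ generates. For a sequence $\omega=(\phi_n)_{n\geq0}$ in $S$, put $\phi_{m,n}=\phi_{n-1}\circ\dots\circ\phi_m$. The \emph{orbit along $\omega$} of a subvariety $V$ consists of the subvarieties $V_n=\phi_{0,n}(V)$. Kawaguchi \cite{Kaw} attached to $\omega$ the canonical height
\[
\hh_\omega(x)=\lim_{n\to\infty}\frac{h(\phi_{0,n}(x))}{\deg\phi_{0,n}},
\]
where $h$ is the sum of the Weil heights of the coordinates. A point $x$ is \emph{$S$-preperiodic} if its orbit along some $\omega$ is finite. Equivalently, $w(u(x))=u(x)$ for some $u,w\in\langle S\rangle$ with $w\neq\id$. Ostafe and Young \cite{OY} studied the cyclotomic points of this kind for polynomial semigroups, and Young \cite{You} studied their integrality.

The $S$-preperiodic points form an infinite union of sets attached to single words, and the union can be much larger than its members. For $S=\{x^2,2x^2\}$ it contains $\zeta2^{-\vartheta}$ for every root of unity $\zeta$ and every rational $\vartheta\in[0,1]$, while each word accounts for only one value of $\vartheta$. Theorem \ref{thm:GNY} and its uniform version control each word separately. They do not prevent a curve from containing one new preperiodic point for each of infinitely many words. To our knowledge the semigroup problem was open even for curves in $\P^1\times\P^1$. Our main result places no restriction on the polarized generators.

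\begin{thm}\label{thm:main}
Let $S$ be a finite nonempty set of polarized split maps of $(\P^1)^N$ over $\Qb$, and let $V\subseteq(\P^1)^N$ be an irreducible subvariety over $\Qb$. The following are equivalent.
\begin{enumerate}
\item The $S$-preperiodic points are Zariski dense in $V$.
\item For every $\varepsilon>0$, the set
\[
\{x\in V(\Qb):\hh_\omega(x)<\varepsilon\text{ for some }\omega\in S^{\N}\}
\]
is Zariski dense in $V$.
\item There are $u,w\in\langle S\rangle$, with $w\neq\id$, such that the preperiodic points of $w$ are Zariski dense in $u(V)$.
\end{enumerate}
Suppose moreover that no element of $\langle S\rangle$ has a Latt\`es map as a coordinate. Then $u$ and $w$ in $(3)$ can be chosen so that $w(u(V))=u(V)$.
\end{thm}

\begin{rmk}
When $(3)$ fails, a single $\varepsilon$ and a single proper closed subset of $V$ work for all sequences $\omega$ at once. By \cite{GTZ}, the hypothesis in the last assertion cannot be dropped, even when $S$ has one element. We work over $\Qb$ throughout and make no claim about maps with transcendental coefficients.
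\end{rmk}

Say that $V$ has \emph{height zero along $\omega$} if the points with $\hh_\omega<\varepsilon$ are Zariski dense in $V$ for every $\varepsilon>0$. The proof also gives the analogue of Zhang's conjecture for each sequence, with no recurrence assumption on the sequence.

\begin{thm}\label{thm:seq}
Let $S$ and $V$ be as above, and suppose that no element of $\langle S\rangle$ has a Latt\`es coordinate. For every $\omega\in S^\N$, the variety $V$ has height zero along $\omega$ if and only if its orbit along $\omega$ is finite.
\end{thm}

The proof of Theorem \ref{thm:GNY} rests on Levin's finiteness theorem for local symmetries of Julia sets \cite{Lev,LP}, which uses repelling periodic points. A sequence of maps has no periodic points, and it may imitate an exceptional map over arbitrarily long intervals of time. We replace Levin's theorem by a second use of equidistribution. If the images of a hypersurface of height zero are distinct, they equidistribute in the ambient space, as small subvarieties do in \cite{BI,Yuan}. We show that this makes a limiting equilibrium measure locally homogeneous. After rescaling, homogeneity forces the maps applied at those times to be coverings of parabolic orbifolds. Long intervals of such coverings are handled by a theorem of Poonen \cite{Poo}.

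Several other ingredients come from earlier work. The reduction to hypersurfaces and the equality of measures in Lemma \ref{lem:equi} follow \cite{GNY18}. Rescaling local symmetries to affine maps goes back to \cite{Lev}, and counting inverse branches to \cite{FLM,Lyu}. Extracting an invariant subvariety from finitely many subvarieties along a word is the pigeonhole argument of \cite[Section 3.1]{Zho}.

In Section \ref{sec:two} we apply the method to the common preperiodic points of two semigroups on $\P^1$.

\section{Preliminary Lemmas}
Fix an embedding $\Qb\subset\C$, a number field $K$, and a finite set $\A\subset K(x)$ of maps of degree at least two. For a sequence $(f_n)$ in $\A$, put
\[
f_{m,n}=f_{n-1}\circ\dots\circ f_m,\qquad d_{m,n}=\deg f_{m,n},\qquad
\hh_n=\lim_{l\to\infty}\frac{h\circ f_{n,l}}{d_{n,l}}.
\]
The first lemma is standard; see \cite{Kaw}.

\begin{lem}\label{lem:basic}
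The function $\hh_n$ is the height of a semipositive adelic metric on $\mathcal O(1)$. Its curvature on $\P^1(\C)$ is a probability measure $\mu_n=\mu_{\rm FS}+dd^cg_n$ with $g_n$ continuous. There is a constant $c$, depending only on $\A$, such that:
\begin{enumerate}
\item $\hh_n\geq0$ and $|\hh_n-h|\leq c$;
\item $\hh_n\circ f_{m,n}=d_{m,n}\hh_m$ and $f_{m,n}^*\mu_n=d_{m,n}\mu_m$;
\item if two sequences have the same first $l$ terms, then their functions $\hh_0$, and their functions $g_0$, differ by at most $c2^{-l}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix homogeneous lifts of the elements of $\A$. At a place $v$, pull back the standard metric by $f_{n,l}$ and take its $d_{n,l}$-th root. The logarithms of the metrics for $l$ and $l+1$ differ by at most $c_v/d_{n,l}$, where $c_v$ depends only on $\A$ and vanishes for almost all $v$. All the assertions follow by summing a geometric series.
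\end{proof}

Let $\M$ be the set of the measures $\mu_0$ of all sequences in $\A$. They have no atoms, so their supports are uncountable. Convergence in $\M$ will mean uniform convergence of the potentials. By Lemma \ref{lem:basic}(3) and the compactness of $\A^\N$, every sequence in $\M$ has a convergent subsequence. If $\mu_j\to\mu$ in $\M$ and holomorphic maps $\sigma_j$ converge locally uniformly to $\sigma$, then $\sigma_j^*\mu_j\to\sigma^*\mu$ weakly, because the potentials converge. For nonconstant $\sigma$ we have $\supp\sigma^*\mu=\sigma^{-1}(\supp\mu)$.

Now let $\omega$ be a sequence of split maps of $(\P^1)^k$, not necessarily polarized, with coordinates in $\A$. A superscript $(i)$ refers to the $i$-th coordinate, and we put $\hh_\omega(x)=\sum_i\hh^{(i)}_0(x_i)$. A sequence of points of a variety $X$ is \emph{generic} if every proper closed subset of $X$ contains only finitely many of its terms. It is \emph{small} if $\hh_\omega$ tends to $0$ along it. There are countably many closed subsets over $\Qb$, so $X$ has height zero along $\omega$ if and only if it contains a generic small sequence.

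An irreducible hypersurface $H\subset(\P^1)^k$ is \emph{full} if its equation has degree $a_i>0$ in each variable $x_i$. The projection $p_i\colon H\to(\P^1)^{k-1}$ that forgets $x_i$ is then generically finite of degree $a_i$. The image of a full hypersurface under a split map is full.

\begin{lem}\label{lem:equi}
\leavevmode
\begin{enumerate}
\item The Galois orbits over $K$ of a generic small sequence in $(\P^1)^k$ equidistribute to $\bigotimes_i\mu_0^{(i)}$.
\item Let $k\geq2$, and let $H$ be a full hypersurface defined over $K$. The Galois orbits of a generic small sequence in $H$ equidistribute to a probability measure $m$ on $H(\C)$ with
\[
p_i^*\Big(\bigotimes_{j\neq i}\mu_0^{(j)}\Big)=a_im\qquad(1\leq i\leq k).
\]
\end{enumerate}
\end{lem}
\begin{proof}
For positive integers $t_1,\dots,t_k$, let $\overline L$ be $\mathcal O(t_1,\dots,t_k)$ with the metric given by Lemma \ref{lem:basic}. Its height function is nonnegative and tends to $0$ along the given generic sequence in $X$, where $X=(\P^1)^k$ or $X=H$. By Zhang's inequalities on successive minima \cite{Zh95}, the $\overline L$-height of $X$ is zero. Yuan's theorem \cite[Theorem 3.1]{Yuan} then says that the Galois orbits equidistribute to $c_1(\overline L)^{\dim X}/\deg_LX$. This proves (1).

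For (2), let $M_i$ be the left side of the stated equality. The potentials are continuous, so the measure $c_1(\overline L)^{k-1}$ does not charge proper algebraic subsets of $H$. Expanding it on the open set where all the $p_i$ are \'etale gives
\[
m=\frac{\sum_iM_i/t_i}{\sum_ia_i/t_i}.
\]
The limit $m$ does not depend on the $t_i$. Hence $\sum_i(M_i-a_im)/t_i=0$ for all choices of the $t_i$, and so $M_i=a_im$.
\end{proof}

We next recall parabolic orbifolds; see \cite{DH,Mil}. Let $\Gamma$ be an infinite discrete group of orientation-preserving isometries of $\C$ whose quotient has genus zero. Let $\Theta\colon\C\to\P^1$ be the quotient map followed by an open embedding. Define $e(y)$ to be the local degree of $\Theta$ over $y$, with $e(y)=\infty$ if $y$ is omitted. We call the function $e$ a \emph{parabolic orbifold}, and we say that $\Theta$ \emph{uniformizes} it. The values of $e$ different from $1$ are either
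\[
(\infty,\infty)\quad\text{or}\quad(2,2,\infty),
\]
in which case $e$ is \emph{toric}, or
\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6),
\]
in which case $e$ is \emph{elliptic}.

A rational map $f$ is a \emph{covering} from $e$ to $e'$ if $e'(f(x))=e(x)\deg_xf$ for all $x$. This holds if and only if $f\circ\Theta$ uniformizes $e'$. Coverings preserve the type, toric or elliptic. The self-coverings of degree at least two are the exceptional maps, and those of elliptic orbifolds are the Latt\`es maps.

A block $f_s,\dots,f_{t-1}$ of consecutive maps is \emph{flat} if there are parabolic orbifolds $e_s,\dots,e_t$ such that each $f_n$ is a covering from $e_n$ to $e_{n+1}$. We use the same word for infinite blocks.

\begin{lem}\label{lem:glue}
A flat block with at least five terms determines its orbifolds. Two flat blocks of a sequence that overlap in at least five terms form a flat block. The orbifolds of all flat blocks in $\A$ with at least five terms lie in a finite set $\mathcal P$, and their marked points are algebraic.
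\end{lem}
\begin{proof}
Let $F$ be a covering from $e$ to $e'$ with $\deg F\geq32$, and let $y\in\P^1$. Suppose $e'(y)<\infty$. All local degrees over $y$ divide $e'(y)\leq6$, and at most four points have $e>1$. So some preimage of $y$ has $e=1$, and $e'(y)$ is the largest local degree over $y$. If instead $e'(y)=\infty$, then $y$ has at most two preimages, and the largest local degree exceeds $6$.

Thus $F$ determines $e'$, whose marked points are critical values of $F$. The covering relation then determines $e$. All three assertions follow, since a composition of five maps has degree at least $32$ and there are finitely many blocks of five terms.
\end{proof}

For each $e\in\mathcal P$, the uniformizing map factors through the quotient $G$ of $\C$ by the translations in $\Gamma$. This gives a morphism $\theta\colon G\to\P^1$ over $\Qb$ of degree $r\leq6$.
\begin{itemize}
\item If $e$ is toric, then $G=\Gm$, and $\theta$ is $x$ or $x+1/x$ followed by a M\"obius map. Let $h_G$ be the Weil height.
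\item If $e$ is elliptic, then $G$ is an elliptic curve. We choose the origin so that $\theta$ is the quotient by a group of $r\geq2$ automorphisms fixing it. Let $h_G$ be the N\'eron--Tate height of the divisor $(0)$.
\end{itemize}
In both cases $h\circ\theta=rh_G+O(1)$. We fix these data, and we write $G_n,\theta_n,r_n$ for the data of an orbifold $e_n$.

A covering $f$ from $e$ to $e'$ lifts to a finite \'etale map $\tilde f\colon G\to G'$ with
\begin{equation}\label{eq:lift}
\theta'\circ\tilde f=f\circ\theta,\qquad r'\deg\tilde f=r\deg f.
\end{equation}
In the toric case $\tilde f(x)=\alpha x^q$. In the elliptic case $\tilde f(0)$ is a ramification point of $\theta'$, hence a torsion point. So $\tilde f$ is an isogeny followed by a torsion translation.

Fix one lift for each of the finitely many coverings $f\in\A$ between elements of $\mathcal P$. Let $\Lambda_0\subset\Qb^*$ be the division group of the group generated by their constants $\alpha$. Put $\Lambda_G=\Lambda_0$ if $G=\Gm$, and let $\Lambda_G$ be the torsion subgroup if $G$ is elliptic. We write all group laws multiplicatively.

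\begin{lem}\label{lem:height}
There is a constant $c'$, depending only on $\A$ and the choices just made, with the following property. If $f_s,\dots,f_{t-1}$ is a flat block of a sequence in $\A$ and $t-s\geq5$, then there is $b\in\Lambda_{G_s}$ such that
\[
\big|\hh_s(\theta_s(x))-r_sh_{G_s}(bx)\big|\leq c'2^{-(t-s)}\qquad\text{for all }x\in G_s(\Qb).
\]
\end{lem}
\begin{proof}
Let $\tilde F$ be the composition of the lifts. In the toric case $\tilde F(x)=(bx)^q$ for some $b\in\Lambda_0$. In the elliptic case let $b$ be the identity. In both cases $h_{G_t}(\tilde F(x))=\deg\tilde F\cdot h_{G_s}(bx)$. By Lemma \ref{lem:basic} and \eqref{eq:lift},
\[
d_{s,t}\hh_s(\theta_s(x))=\hh_t(\theta_t(\tilde F(x)))=r_th_{G_t}(\tilde F(x))+O(1)=d_{s,t}r_sh_{G_s}(bx)+O(1).
\]
The error is uniform because $\mathcal P$ is finite.
\end{proof}

The remaining lemmas are complex analytic. Let $P$ be the finite set of critical values of all compositions of three elements of $\A$. For $x\notin P$, let $B_x$ be the open spherical disc centered at $x$ whose radius is half the distance from $x$ to $P$. For a holomorphic map $g$ between compact Riemann surfaces, let $R(g)$ be the degree of its ramification divisor.

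\begin{lem}\label{lem:branch}
Let $C$ be a compact Riemann surface, possibly disconnected, and let $g\colon C\to\P^1$ be holomorphic and nonconstant on each component. Let $D_1,\dots,D_l\subset\P^1$ be disjoint open topological discs. Then the components of $g^{-1}(\bigcup D_i)$ on which $g$ is not injective have total degree at most $2R(g)$.

In particular, if $F$ is a composition of at least three elements of $\A$ and $x\notin P$, then $F$ has at least $\frac12\deg F$ inverse branches on $B_x$.
\end{lem}
\begin{proof}
By Riemann--Hurwitz, a component of degree $\delta\geq2$ over a disc carries ramification at least $\delta-1\geq\delta/2$. This gives the first assertion.

For the second, write $F=F_1\circ g$, where $F_1$ is a composition of three elements. The map $F_1$ has $\deg F_1\geq8$ inverse branches on $B_x$, with disjoint images. The first assertion shows that at most $4\deg g\leq\frac12\deg F$ sheets are lost.
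\end{proof}

We will use Zalcman's lemma \cite{Zal} in the following form. If a sequence of holomorphic maps $\sigma_j$ to $\P^1$ is not normal at a point $x$, then along a subsequence there are $z_j\to x$ and $\rho_j\to0$ such that $\sigma_j(z_j+\rho_j\zeta)$ converges locally uniformly on $\C$ to a nonconstant map.

\begin{lem}\label{lem:normal}
Let $\mu_j\to\mu$ and $\mu_j'\to\mu'$ in $\M$, and let $\kappa_j\to\kappa\in(0,\infty)$. Let $U\subset\P^1$ be a domain, and let $\sigma_j\colon U\to\P^1$ be holomorphic maps with $\sigma_j^*\mu'_j=\kappa_j\mu_j$. Then $(\sigma_j)$ is normal, and every limit $\sigma$ satisfies $\sigma^*\mu'=\kappa\mu$.
\end{lem}
\begin{proof}
If normality fails at $x$, Zalcman's lemma gives a nonconstant limit $\Psi\colon\C\to\P^1$. Since $\mu$ has no atom at $x$, the $\mu_j$-masses of discs shrinking to $x$ tend to $0$. Hence $\Psi^*\mu'=0$, so $\Psi$ omits the infinite set $\supp\mu'$. This contradicts Picard's theorem. The last assertion follows by passing to the limit.
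\end{proof}

We say that $\mu,\mu'\in\M$ are \emph{$\kappa$-matched} if for all $x\in\supp\mu\setminus P$ and all $y\in\supp\mu'\setminus P$ there are holomorphic maps $\sigma\colon B_x\to\P^1$ and $\check\sigma\colon B_y\to\P^1$ such that
\begin{equation}\label{eq:match}
\sigma(x)=y,\qquad\check\sigma\circ\sigma=\id\text{ near }x,\qquad\sigma^*\mu'=\kappa\mu,\qquad\check\sigma^*\mu=\kappa^{-1}\mu'.
\end{equation}
These relations pass to limits. Indeed, suppose that they hold for $(\sigma_j,\check\sigma_j)$ at points $x_j\to x$ and $y_j\to y$, and that the maps converge near $x$ and $y$. By equicontinuity and the identity theorem, $\check\sigma_j\circ\sigma_j=\id$ on a fixed neighborhood of $x$ for large $j$. In particular, both limit maps have nonzero derivative, at $x$ and $y$ respectively.

The next lemma is our substitute for Levin's theorem.

\begin{lem}\label{lem:rigid}
Let $(f_n)_{n\in\Z}$ and $(f'_n)_{n\in\Z}$ be sequences in $\A$, with measures $\mu_n$ and $\mu_n'$. Suppose that $\mu_n$ and $\mu'_n$ are $\kappa_n$-matched for all $n\leq0$, where the $\kappa_n$ lie in a compact subset of $(0,\infty)$. Then the block $(f_n)_{n\geq0}$ is flat.
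\end{lem}
\begin{proof}
\emph{Step 1: rescaling.} Let $L\to\infty$ along a subsequence for which $\mu_{-L}\to\mu_*$, $\mu'_{-L}\to\mu_*'$ and $\kappa_{-L}$ converges. Choose $x_*\in\supp\mu_*\setminus P$ and $y_*\in\supp\mu'_*\setminus P$, and fix a coordinate near $x_*$.

The measures $f_{-L,0}^*\mu_0=d_{-L,0}\mu_{-L}$ have unbounded mass on every neighborhood of $x_*$. So the maps $f_{-L,0}$ are not normal at $x_*$. By Zalcman's lemma, along a subsequence there are affine maps $A_L$ converging to the constant $x_*$ such that $\Phi_L=f_{-L,0}\circ A_L$ converges to a nonconstant map $\Phi\colon\C\to\P^1$. The measure
\[
\nu=\Phi^*\mu_0=\lim_L\Phi_L^*\mu_0=\lim_Ld_{-L,0}A_L^*\mu_{-L}
\]
is nonzero and locally finite, and it has no atoms.

\emph{Step 2: the complex affine maps preserving $\nu$ act transitively on $\supp\nu$.} Let $z,\tilde z\in\supp\nu$. Choose $z_L\to z$ and $\tilde z_L\to\tilde z$ in $\supp\Phi_L^*\mu_0$. Then $x_L=A_L(z_L)$ and $\tilde x_L=A_L(\tilde z_L)$ lie in $\supp\mu_{-L}$ and tend to $x_*$. Choose also $y_L\in\supp\mu'_{-L}$ tending to $y_*$.

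Let $(\sigma_L,\check\sigma_L)$ satisfy \eqref{eq:match} for $(x_L,y_L)$, and let $(\rho_L,\check\rho_L)$ satisfy it for $(\tilde x_L,y_L)$. These maps are defined on fixed neighborhoods of $x_*$ and $y_*$. By Lemma \ref{lem:normal} we may assume that all four converge. Then $\tau_L=\check\rho_L\circ\sigma_L$ is defined on a fixed neighborhood of $x_*$, preserves $\mu_{-L}$, and sends $x_L$ to $\tilde x_L$. It converges to a map $\tau$ with $\tau(x_*)=x_*$ and $\tau'(x_*)\neq0$.

The map $\gamma_L=A_L^{-1}\circ\tau_L\circ A_L$ sends $z_L$ to $\tilde z_L$, and its derivative converges to the constant $\tau'(x_*)$ locally uniformly on $\C$. So $\gamma_L$ converges to an invertible affine map $\gamma$ with $\gamma(z)=\tilde z$. Passing to the limit in $(\Phi_L\circ\gamma_L)^*\mu_0=\Phi_L^*\mu_0$ gives $\gamma^*\nu=\nu$.

\emph{Step 3: the shape of $\nu$.} Let $\Gamma_\nu$ be the closed group of complex affine maps preserving $\nu$. Its elements are isometries. Otherwise some element would contract towards a fixed point $p$, and every disc centered at $p$ would have mass $\nu(\{p\})=0$.

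Since $\supp\nu$ is uncountable, $\Gamma_\nu$ has positive dimension. Its identity component therefore falls into one of three cases.
\begin{itemize}
\item It contains all translations. Then $\nu$ is a multiple of area.
\item It is a line of translations. Then $\supp\nu$ is a closed countable union of parallel lines. One of them is isolated by Baire's theorem, so all are isolated by transitivity. The measure $\nu$ is the same multiple of length on each line.
\item It is the group of rotations about a point $p$. Then $\Gamma_\nu$ fixes $p$, so $\nu$ is a multiple of length on a circle. Replacing $\Phi(z)$ by $\Phi(p+e^z)$ turns $\nu$ into a multiple of length on a line.
\end{itemize}
We may thus assume that $\nu=\Phi^*\mu_0$ is a multiple of area, or a multiple of length on a locally finite union of parallel lines. In both cases $\nu$ has infinite mass. Moreover, a local biholomorphism that preserves $\nu$ near a point of $\supp\nu$ is an isometry. Indeed, its derivative has modulus $1$ on an open set in the first case, and equals $\pm1$ along a segment in the second.

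\emph{Step 4: the orbifolds.} For $n\geq0$ put $\Theta_n=f_{0,n}\circ\Phi$, so that $\Theta_n^*\mu_n=d_{0,n}\nu$. Let $\Gamma_n$ be the group of orientation-preserving isometries $\gamma$ with $\Theta_n\circ\gamma=\Theta_n$. It is discrete, because it is closed and $\Theta_n$ is nonconstant.

All but countably many $y\in\supp\mu_n$ are attained by $\Theta_n$ and are not critical values. For such a $y$ and for $z,\tilde z\in\Theta_n^{-1}(y)$, there is a local biholomorphism $\gamma$ with $\gamma(z)=\tilde z$ and $\Theta_n\circ\gamma=\Theta_n$. It preserves $\nu$, so it is an isometry, and it lies in $\Gamma_n$ by the identity theorem. Hence the induced map $\C/\Gamma_n\to\P^1$ takes uncountably many values exactly once.

The surface $\C/\Gamma_n$ is a compact Riemann surface with at most two points removed. By the great Picard theorem the induced map extends over those points, and the extension has degree one. The group $\Gamma_n$ is infinite, since otherwise $\nu$ would have finite mass. So $\Theta_n$ uniformizes a parabolic orbifold $e_n$. Finally, $f_n\circ\Theta_n=\Theta_{n+1}$ shows that $f_n$ is a covering from $e_n$ to $e_{n+1}$.
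\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $\A$ be the set of coordinates of the elements of $S$. Enlarge $K$ so that $V$ and the data $(G,\theta)$ of all orbifolds in $\mathcal P$ are defined over $K$.

The implication $(1)\Rightarrow(2)$ holds because $\hh_\omega(x)=0$ when the orbit of $x$ along $\omega$ is finite. For $(3)\Rightarrow(1)$, note that a point $x$ is $S$-preperiodic whenever $u(x)$ is preperiodic under $w$, and that $u\colon V\to u(V)$ is finite and surjective. It remains to prove $(2)\Rightarrow(3)$ and the last assertion.

\subsection{Producing a sequence and hypersurfaces of height zero}\label{sec:reduce}
Assume (2). Choose a generic sequence $(x_j)$ in $V$ and sequences $\omega_j\in S^\N$ with $\hh_{\omega_j}(x_j)\to0$. After passing to a subsequence, $\omega_j$ converges to some $\omega=(\phi_n)$ in the compact space $S^\N$. Lemma \ref{lem:basic}(3) gives $\hh_\omega(x_j)\to0$. Thus $V$ has height zero along $\omega$, and this is all that we use from now on.

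Let $q=\dim V$. Renumber the coordinates so that the projection $V\to(\P^1)^q$ to the first $q$ of them is surjective. For $j>q$, the projection of $V$ to the coordinates $1,\dots,q,j$ is a hypersurface. Let $I_j$ be the set of variables that occur in its equation; it contains $j$. The projection $H^j$ of $V$ to $(\P^1)^{I_j}$ is then a full hypersurface, which is a point if $I_j=\{j\}$. It has height zero along the sequence induced by $\omega$. Its $n$-th image $H^j_n$ is the projection of $V_n$.

The next two subsections describe the orbit of a single full hypersurface.

\subsection{Finiteness at the times that are not flat}
With Section \ref{sec:two} in mind, we weaken the polarization here. A sequence of split maps is \emph{balanced} if all the ratios $d^{(i)}_{0,n}/d^{(j)}_{0,n}$ are bounded independently of $n$.

\begin{prop}\label{prop:finite}
Let $k\geq2$, and let $\omega=(\phi_n)$ be a balanced sequence of split maps of $(\P^1)^k$ with coordinates in $\A$. Let $H$ be a full hypersurface over $K$ of height zero along $\omega$. Then for each $i$ the set
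\[
\{H_n:\text{the block }f^{(i)}_n,\dots,f^{(i)}_{n+5}\text{ is not flat}\}
\]
is finite.
\end{prop}

We may take $i=1$. Let $m$ be the measure on $H$ given by Lemma \ref{lem:equi}(2). We first cut $H$ into curves.

For $\xi\in(\P^1)^{k-2}$ outside a proper algebraic subset, the slice $\{(x_1,x_2):(x_1,x_2,\xi)\in H\}$ is a reduced curve with no horizontal or vertical component. Let $C_\xi$ be its normalization, with projections $\pi_1$ and $\pi_2$ of degrees $a_2$ and $a_1$. When $k=2$ there is just one slice. Put $\lambda=\bigotimes_{j\geq3}\mu_0^{(j)}$, a measure that charges no proper algebraic subset.

Disintegrate over $\lambda$ the two expressions for $m$ given by $p_1$ and $p_2$. Uniqueness of the disintegration shows that $m=\int m_\xi\,d\lambda(\xi)$, where for almost every $\xi$
\begin{equation}\label{eq:slice}
m_\xi=\frac{\pi_1^*\mu_0^{(1)}}{a_2}=\frac{\pi_2^*\mu_0^{(2)}}{a_1}\qquad\text{on }C_\xi.
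\end{equation}
The slices have bounded degree, so their components have bounded genus. By Riemann--Hurwitz there is therefore a constant $R_0$, depending only on $H$, such that
\begin{equation}\label{eq:ram}
R(g\circ\pi_l)\leq R_0\deg(g\circ\pi_l)\qquad(l=1,2)
\end{equation}
for every nonconstant rational map $g$ and every such $\xi$. Put
\[
\kappa_n=\frac{a_1d^{(2)}_{0,n}}{a_2d^{(1)}_{0,n}}.
\]
These numbers lie in a compact subset of $(0,\infty)$, because $\omega$ is balanced.

Suppose that the proposition fails. Then there are times $n_1<n_2<\cdots$ at which the block in the first coordinate is not flat, and for which the $H_{n_j}$ are distinct. By a diagonal argument we may assume that, for every $n\in\Z$,
\[
\phi_{n_j+n}=\psi_n\ \text{ for all large }j,\qquad\kappa_{n_j+n}\to\bar\kappa_n.
\]
Write $\bar\mu^{(i)}_n$ for the measures of the two-sided sequence $(\psi_n)$. By Lemma \ref{lem:basic}(3), $\mu^{(i)}_{n_j+n}\to\bar\mu_n^{(i)}$ in $\M$.

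\begin{claim}\label{cl:product}
For every $n\leq0$, the measures $m_j=(\phi_{0,n_j+n})_*m$ converge weakly to $\bigotimes_i\bar\mu_n^{(i)}$.
\end{claim}
\begin{proof}
For large $j$, the fixed map $\psi_{n,0}$ sends $H_{n_j+n}$ onto $H_{n_j}$. So the hypersurfaces $H_{n_j+n}$ are distinct for large $j$.

Apply $\phi_{0,n_j+n}$ to a generic small sequence in $H$. The result is a generic sequence in $H_{n_j+n}$ that is small for the tail of $\omega$ starting at $n_j+n$. Its Galois orbits equidistribute to $m_j$.

Fix a metric for the weak topology, and enumerate the irreducible hypersurfaces of $(\P^1)^k$ over $\Qb$ as $X_1,X_2,\dots$. From the sequence just constructed choose a point $y_j$ such that:
\begin{itemize}
\item its height for that tail of $\omega$ is less than $1/j$;
\item the uniform measure on its Galois orbit is within $1/j$ of $m_j$;
\item it lies on no $X_l$ with $l\leq j$ and $X_l\neq H_{n_j+n}$.
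\end{itemize}
Then $(y_j)$ is generic in $(\P^1)^k$. By Lemma \ref{lem:basic}(3) it is small for the sequence $(\psi_l)_{l\geq n}$. The claim follows from Lemma \ref{lem:equi}(1).
\end{proof}

\begin{claim}\label{cl:match}
For every $n\leq0$, the measures $\bar\mu_n^{(1)}$ and $\bar\mu_n^{(2)}$ are $\bar\kappa_n$-matched.
\end{claim}
\begin{proof}
Fix $x\in\supp\bar\mu^{(1)}_n\setminus P$ and $y\in\supp\bar\mu_n^{(2)}\setminus P$. Let $U_1\subset B_x$ and $U_2\subset B_y$ be small discs centered at $x$ and $y$, and put
\[
\eta=\tfrac18\,\bar\mu_n^{(1)}(U_1)\,\bar\mu_n^{(2)}(U_2)>0.
\]
Choose $\ell\geq3$ with $4R_02^{-\ell}<\eta$. Let $F_1$ and $F_2$ be the first two coordinates of $\psi_{n-\ell,n}$.

Let $W_1$ be the union of the sets $\beta(U_1)$, where $\beta$ runs over the inverse branches of $F_1$ on $B_x$. Define $W_2$ in the same way from $F_2$, $U_2$ and $B_y$. Lemmas \ref{lem:basic}(2) and \ref{lem:branch} give
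\[
\bar\mu^{(l)}_{n-\ell}(W_l)\geq\tfrac12\bar\mu_n^{(l)}(U_l)\qquad(l=1,2).
\]
So the open set $W_1\times W_2$ has mass at least $2\eta$ for $\bar\mu^{(1)}_{n-\ell}\otimes\bar\mu^{(2)}_{n-\ell}$.

Take $j$ large, and put $t=n_j+n$ and $g_l=f^{(l)}_{0,t-\ell}$. Then $F_l=f^{(l)}_{t-\ell,t}$. Claim \ref{cl:product}, applied at time $n-\ell$, shows that the set of $z\in H$ with $g_1(z_1)\in W_1$ and $g_2(z_2)\in W_2$ has $m$-measure greater than $\eta$. Hence there is a slice $C_\xi$ satisfying \eqref{eq:slice} and \eqref{eq:ram} on which
\[
\Omega=\{p\in C_\xi:g_1(\pi_1(p))\in W_1,\ g_2(\pi_2(p))\in W_2\}
\]
has $m_\xi(\Omega)>\eta$.

By \eqref{eq:slice},
\[
m_\xi=\frac{(g_1\circ\pi_1)^*\mu^{(1)}_{t-\ell}}{\deg(g_1\circ\pi_1)}.
\]
The discs $\beta(B_x)$ are disjoint, and each has $\mu^{(1)}_{t-\ell}$-mass at most $1/\deg F_1\leq2^{-\ell}$. Consider the components of their preimages under $g_1\circ\pi_1$ on which this map is not injective. By Lemma \ref{lem:branch} and \eqref{eq:ram}, the union of these components has $m_\xi$-mass at most $2R_02^{-\ell}$. The same bound holds in the second coordinate. By the choice of $\ell$, some point $p\in\Omega$ lies in neither union.

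Put $Q_l=F_l\circ g_l\circ\pi_l$. We have shown that $Q_1$ has an inverse branch $\iota_1$ on $B_x$ whose image contains $p$, and that $Q_2$ has such a branch $\iota_2$ on $B_y$. Set
\[
\sigma_j=Q_2\circ\iota_1,\qquad\check\sigma_j=Q_1\circ\iota_2.
\]
The map $\sigma_j$ sends $Q_1(p)\in U_1$ to $Q_2(p)\in U_2$, and $\check\sigma_j\circ\sigma_j=\id$ near $Q_1(p)$. Equation \eqref{eq:slice} gives
\[
Q_1^*\mu_t^{(1)}=a_2d^{(1)}_{0,t}m_\xi,\qquad Q_2^*\mu_t^{(2)}=a_1d^{(2)}_{0,t}m_\xi.
\]
Therefore $\sigma_j^*\mu_t^{(2)}=\kappa_t\mu_t^{(1)}$ and $\check\sigma_j^*\mu_t^{(1)}=\kappa_t^{-1}\mu_t^{(2)}$.

For given $U_1$ and $U_2$, this construction works for all large $j$, and the maps are always defined on the whole of $B_x$ and $B_y$. Let $U_1$ and $U_2$ shrink to $x$ and $y$ while $j\to\infty$. By Lemma \ref{lem:normal}, a subsequence of $(\sigma_j,\check\sigma_j)$ converges, and the limit satisfies \eqref{eq:match}.
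\end{proof}

By Claim \ref{cl:match} and Lemma \ref{lem:rigid}, the first coordinates of $\psi_0,\psi_1,\dots$ form a flat block. For large $j$, the first six of them are $f^{(1)}_{n_j},\dots,f^{(1)}_{n_j+5}$. This contradicts the choice of $n_j$ and proves Proposition \ref{prop:finite}.

\subsection{Long intervals of flat times}
We use the following case of Poonen's theorem \cite[Theorem 8 and Corollary 9]{Poo}.

\begin{thm}[Poonen]\label{thm:poonen}
Let $G$ be a product of copies of $\Gm$ and elliptic curves over $\Qb$, and let $h_G$ be the sum of the canonical heights of the factors. Let $\Lambda\subset G(\Qb)$ be the division group of a finitely generated subgroup. Suppose that an irreducible subvariety $Y\subset G$ is not a translate of a connected algebraic subgroup by a point of $\Lambda$. Then there is $\varepsilon>0$ such that the set of $x\in Y(\Qb)$ with $h_G(bx)<\varepsilon$ for some $b\in\Lambda$ is not Zariski dense in $Y$.
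\end{thm}

Given orbifolds $e_n^{(1)},\dots,e_n^{(k)}$ in $\mathcal P$, we now write $G_n=\prod_iG_n^{(i)}$ and $\theta_n=\prod_i\theta_n^{(i)}$.

\begin{prop}\label{prop:structure}
Let $k\geq1$, and let $\omega$ be a sequence of polarized split maps of $(\P^1)^k$ with coordinates in $\A$. Let $H$ be a full hypersurface over $K$ of height zero along $\omega$. Then there is a set $E\subseteq\N$ with the following properties.
\begin{enumerate}
\item The set $\{H_n:n\notin E\}$ is finite.
\item For $n\in E$ there are elliptic orbifolds $e_n^{(1)},\dots,e_n^{(k)}\in\mathcal P$ such that $H_n=\theta_n(Y_n)$, where $Y_n$ is a torsion translate of an abelian subvariety of $G_n$ of codimension one.
\item If $n,n+1\in E$, then each $f_n^{(i)}$ is a covering from $e^{(i)}_n$ to $e^{(i)}_{n+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
If $k=1$, the $H_n$ are $K$-rational points of Weil height at most $c$. By Northcott's theorem we can take $E=\emptyset$. Assume $k\geq2$.

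Call a time $n$ \emph{flat} if $f_n^{(i)},\dots,f^{(i)}_{n+5}$ is flat for every $i$. By Proposition \ref{prop:finite}, only finitely many $H_n$ occur at times that are not flat.

Let $I$ be a maximal interval of flat times, possibly infinite, with first element $s$. Either $s=0$ or the time $s-1$ is not flat. So $H_s$ lies in a finite set that does not depend on $I$. By Lemma \ref{lem:glue}, the maps indexed by $I$ form a flat block in each coordinate, with orbifolds $e_n^{(i)}\in\mathcal P$.

There are finitely many possibilities for $H_s$, for the orbifolds $e_s^{(i)}$, and for an irreducible component $Y$ of $\theta_s^{-1}(H_s)$. Choose one $\varepsilon$ that works in Theorem \ref{thm:poonen}, with $\Lambda=\prod_i\Lambda_{G_s^{(i)}}$, for all of those $Y$ to which the theorem applies. Then choose $T\geq5$ with $kc'2^{-T}<\varepsilon/2$.

The intervals with fewer than $T$ elements contribute only finitely many $H_n$ in total. Indeed, each such $H_n$ is the image of some $H_s$ under fewer than $T$ maps.

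Suppose that $I$ has at least $T$ elements. The hypersurface $H_s$ has height zero along the tail of $\omega$ starting at $s$, so its points of height less than $\varepsilon/2$ for that tail are dense. By Lemma \ref{lem:height} there is $b\in\Lambda$ such that all their preimages $x\in G_s$ satisfy $h_{G_s}(bx)<\varepsilon$. These preimages are dense in some component $Y$ of $\theta_s^{-1}(H_s)$. By the choice of $\varepsilon$, this $Y$ is a translate, by a point of $\Lambda$, of a connected subgroup of codimension one.

A connected subgroup of the product of a torus and an abelian variety is the product of a subtorus and an abelian subvariety. If $G_s$ had factors of both types, our subgroup would therefore contain a whole factor $G_s^{(i)}$. Then the equation of $H_s$ would not involve $x_i$, contrary to fullness. So all the factors have the same type.

For $n\in I$, let $Y_n\subset G_n$ be the image of $Y$ under the lifts of the maps $f^{(i)}_{s,n}$. Then $H_n$ is the closure of $\theta_n(Y_n)$.

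\emph{Case 1: all factors are toric.} Write $Y=\{x^v=\alpha\}$, where the vector $v\in\Z^k$ lies in a finite set. Let $d$ be the common degree of the maps $f^{(i)}_{s,n}$. By \eqref{eq:lift}, the lift of $f^{(i)}_{s,n}$ has the form $x\mapsto\alpha_ix^{d\rho_i}$ with $\rho_i\in\{\pm\frac12,\pm1,\pm2\}$. Hence $Y_n=\{x^{v'}=\alpha'\}$, where $v'$ is a primitive vector proportional to $(v_i/\rho_i)_i$. So $v'$ also lies in a finite set.

The points of $H_n$ with $h\leq kc+1$ are dense, so $Y_n$ contains a point of bounded height. It follows that $\alpha'$ has bounded height. Every Galois conjugate of $Y_n$ over $K$ is a component of $\theta_n^{-1}(H_n)$, and there are at most $2^k$ components. So $\alpha'$ has bounded degree. All these bounds are independent of $I$ and $n$. By Northcott's theorem, the intervals in this case contribute only finitely many $H_n$ in total.

\emph{Case 2: all factors are elliptic.} Here $\Lambda$ is the torsion subgroup, and the lifts are isogenies followed by torsion translations. So each $Y_n$ is a torsion translate of an abelian subvariety of codimension one.

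Let $E$ be the union of the intervals in Case 2. Distinct maximal intervals are separated by a time that is not flat, so (1)--(3) hold.
\end{proof}

\subsection{Producing $u$ and $w$}\label{sec:uw}
Return to $V$, $\omega$ and the hypersurfaces $H^j$ of Subsection \ref{sec:reduce}. Let $E_j$ be the set that Proposition \ref{prop:structure} attaches to $H^j$. Choose $J\subseteq\{q+1,\dots,N\}$ maximal such that $E_J=\bigcap_{j\in J}E_j$ contains arbitrarily long intervals, with the convention $E_\emptyset=\N$.

By maximality, there is $M$ such that for $j\notin J$ the set $E_j\cap E_J$ does not contain $M$ consecutive integers. Suppose that $n-M+1,\dots,n$ all lie in $E_J$, and let $j\notin J$. One of these $M$ times is outside $E_j$. So $H_n^j$ is the image of some $H^j_{n''}$, with $n''\notin E_j$, under fewer than $M$ maps. It therefore lies in a finite set that does not depend on $n$.

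The set $\mathcal P$ is finite too. In a sufficiently long interval of $E_J$ we can thus find $n<n'$ such that:
\begin{itemize}
\item $H^j_n=H^j_{n'}$ for all $j\notin J$;
\item for all $j\in J$, the orbifolds attached to $H^j$ at the times $n$ and $n'$ are the same.
\end{itemize}
Put
\[
u=\phi_{0,n},\qquad w=\phi_{n,n'}=(w_1,\dots,w_N).
\]

\begin{claim}
The preperiodic points of $w$ are Zariski dense in $V_n=u(V)$.
\end{claim}
\begin{proof}
Let $Z\subsetneq V_n$ be closed. Choose a proper closed subset $Z'\subset(\P^1)^q$ that contains the projection of $Z$, and outside which each $H^j_n$ allows only finitely many values of $x_j$.

There are periodic cycles $O_i$ of $w_i$, for $1\leq i\leq q$, such that $O=\prod_iO_i$ misses $Z'$. To see this, recall that $w_1$ has infinitely many cycles. Choose $O_1$ to avoid the finitely many $a$ for which $\{a\}\times(\P^1)^{q-1}\subseteq Z'$. Replace $Z'$ by the union of its slices over $O_1$, and continue by induction.

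Let $x\in V_n$ lie over a point of $O$. Then $x\notin Z$, and $x_1,\dots,x_q$ are periodic. We show that $x_j$ is preperiodic for each $j>q$.

If $j\notin J$, then $H_n^j$ is invariant under $w$. So the orbit of $x_j$ stays among the finitely many values that $H_n^j$ allows over $O$.

If $j\in J$, then for each $i\in I_j$ the map $w_i$ is a self-covering of the elliptic orbifold $e_n^{(i)}$. It lifts to an isogeny followed by a torsion translation, so its canonical height pulls back to a multiple of the N\'eron--Tate height. Hence $\theta_n^{(i)}(z)$ is preperiodic if and only if $z$ is torsion. Lift $(x_i)_{i\in I_j}$ to a point $z\in Y_n$. Its coordinates $z_i$ with $i\neq j$ are torsion. Since $H^j_n$ is full, the projection that forgets the $j$-th factor is an isogeny on the abelian subvariety underlying $Y_n$. So $z_j$ is torsion, and $x_j$ is preperiodic.
\end{proof}

This proves $(2)\Rightarrow(3)$.

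\subsection{Semigroups without Latt\`es coordinates}
Suppose that no element of $\langle S\rangle$ has a Latt\`es coordinate. If some $E_j$ contained more than $\#\mathcal P$ consecutive times, an elliptic orbifold would repeat, and the word between the two times would have a Latt\`es coordinate. So $J=\emptyset$ and $E_J=\N$. The argument of Subsection \ref{sec:uw} then shows that each $H^j$ has finite orbit along $\omega$.

The variety $V_n$ dominates $(\P^1)^q$ and has dimension $q$. It lies in the intersection of the preimages of the $H^j_n$, and this intersection has finite fibers over a dense open subset of $(\P^1)^q$. Hence $V_n$ is one of its irreducible components. It follows that $V$ has finite orbit along $\omega$. We can therefore choose $n<n'$ in Subsection \ref{sec:uw} with $V_n=V_{n'}$, and then $w(u(V))=u(V)$. The proof of Theorem \ref{thm:main} is complete.

We used only that $V$ has height zero along $\omega$, so we have also proved one direction of Theorem \ref{thm:seq}. For the converse, suppose that the orbit of $V$ along $\omega$ is finite. Every variety over $\Qb$ has a dense set of points of bounded height. So there is a constant $c''$ such that the points with $h\leq c''$ are dense in every $V_n$. Their preimages in $V$ are dense, and they satisfy
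\[
\hh_\omega\leq\frac{c''+Nc}{\deg\phi_{0,n}}.
\]
Letting $n\to\infty$ proves Theorem \ref{thm:seq}.

\section{Common Preperiodic Points of Two Semigroups}\label{sec:two}
Baker and DeMarco \cite{BD} and Yuan and Zhang \cite{YZ} proved that two rational maps with infinitely many common preperiodic points have the same preperiodic points. We extend this to semigroups over $\Qb$. The words on the two sides are now chosen independently, and nothing is assumed about their degrees. Write $\Prep(S)$ for the set of $S$-preperiodic points and $\Prep(w)$ for the set of preperiodic points of $w$.

\begin{thm}\label{thm:two}
Let $S$ and $S'$ be finite nonempty sets of rational maps of degree at least two over $\Qb$, and suppose that $\langle S\rangle$ contains no exceptional map. Let $C\subset\P^1\times\P^1$ be an irreducible curve over $\Qb$ that is neither horizontal nor vertical. Then
\[
C\cap(\Prep(S)\times\Prep(S'))
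\]
is infinite if and only if there are $u,w\in\langle S\rangle$ and $u',w'\in\langle S'\rangle$, with $w,w'\neq\id$, such that $(u,u')(C)$ is invariant under $(w,w')$.

In particular, $\Prep(S)\cap\Prep(S')$ is infinite if and only if
\[
u^{-1}(\Prep(w))=u'^{-1}(\Prep(w'))
\]
for some such $u,w,u',w'$.
\end{thm}
\begin{proof}
Suppose that the intersection is infinite. The compactness argument of Subsection \ref{sec:reduce} gives a sequence $(f_n)$ in $S$ and a sequence $(f'_n)$ in $S'$ such that $\hh_0(x)+\hh'_0(y)$ tends to $0$ along infinitely many distinct points $(x,y)\in C$.

We regroup the two sequences so that they become balanced. Let $D$ be the largest degree in $S\cup S'$, and choose $\ell$ with $2^\ell>D$. Let $m_n$ be the least integer with $d'_{0,m_n}\geq d_{0,n\ell}$. Then $m_0=0$ and
\[
d_{0,n\ell}\leq d'_{0,m_n}<Dd_{0,n\ell}<d_{0,(n+1)\ell}.
\]
So the differences $m_{n+1}-m_n$ are positive and bounded. The maps
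\[
\phi_n=\big(f_{n\ell,(n+1)\ell},\ f'_{m_n,m_{n+1}}\big)
\]
form a balanced sequence with coordinates in a finite set. Regrouping does not change the canonical heights, so $C$ has height zero along this sequence.

Suppose that the six-term blocks in the first coordinate were all flat from some time on. By Lemma \ref{lem:glue} an orbifold would repeat, and $\langle S\rangle$ would contain an exceptional map. So infinitely many of these blocks are not flat. Proposition \ref{prop:finite} gives $n<n'$ with $C_n=C_{n'}$. We take $(u,u')=\phi_{0,n}$ and $(w,w')=\phi_{n,n'}$.

Conversely, suppose that $C'=(u,u')(C)$ is invariant under $(w,w')$. Both projections of $C'$ are finite. Hence for $(x,y)\in C'$, the point $x$ is preperiodic under $w$ if and only if $y$ is preperiodic under $w'$. There are infinitely many such points, and their preimages in $C$ lie in $\Prep(S)\times\Prep(S')$.

When $C$ is the diagonal, the last equivalence says that $u^{-1}(\Prep(w))=u'^{-1}(\Prep(w'))$. Any such set is an infinite subset of $\Prep(S)\cap\Prep(S')$, which gives the final assertion.
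\end{proof}

Some hypothesis on $S$ is needed for the first assertion. For $S=\{x^2\}$ and $S'=\{x^3\}$, the diagonal contains all pairs $(\zeta,\zeta)$ with $\zeta$ a root of unity. None of its images is invariant under a pair of nontrivial words, because $2$ and $3$ are multiplicatively independent.

\end{document}
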